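# Tight Gradient Complexity of Sampling on Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many gradient evaluations are needed to sample from $e^{-U}$ on a general closed Riemannian manifold of dimension $d$. Suppose $U$ is $L$-smooth, the target has spectral gap at least $\alpha$, and $\kappa=L/\alpha$. From a warm start and at inverse-polynomial accuracy, the answer is $\kappa\sqrt d$, up to logarithms. The upper bound makes no assumption on curvature. The lower bound holds for every randomized adaptive algorithm, so the $\sqrt d$ barrier, recently broken in Euclidean space, cannot be broken on general manifolds. A polynomial lower bound persists at constant accuracy and with access to function values. When the Ricci curvature is at least $-L$, momentum does break the barrier: kinetic Langevin dynamics yields a sampler with $\widetilde O(\kappa d^{1/3})$ queries. This case includes all compact Lie groups with bi-invariant metrics.

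## 1 Introduction

The cost of a sampler is usually measured by the number of times it evaluates the gradient of the potential. In Euclidean space, the best known high-accuracy bound was for several years $\widetilde O(\kappa\sqrt d)$, which is tight for the Metropolis-adjusted Langevin algorithm (Chewi et al., 2021; Wu et al., 2022).

It is now known that other algorithms do better. Simulating kinetic Langevin dynamics gives the dimension dependence $d^{1/3}$ (Chen et al., 2026b), and high-order integration gives $d^{1/5}$ (Chen et al., 2026c). For well-conditioned log-concave targets at constant accuracy, $d^{o(1)}$ queries suffice (OpenAI, 2026). Sec. B.1 gives more details.

Much less is known on curved spaces. Guarantees for momentumless samplers (Cheng et al., 2022; Gatmiry and Vempala, 2022; Li and Erdogdu, 2023; Guan et al., 2025) involve bounds on curvature, or oracles whose cost is not quantified in general. Kong and Tao (2024) introduced a kinetic Langevin sampler on compact Lie groups and proved its convergence. Their method uses the group structure to compare momenta at different points, and they identified general manifolds as an open problem.

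Two questions remain. Is geometry a real obstacle to sampling, or only to its analysis? And when does momentum help on a curved space? This paper addresses both, and shows that they are linked.

### 1.1 A brief summary of main results

Our contributions are:

1. We prove that $\Omega(\kappa\sqrt d)$ gradient queries are necessary for high-accuracy sampling on general manifolds. To our knowledge, this is the first lower bound that is polynomial in $d$ and holds for all algorithms, with an exact oracle, a warm start and constant $\kappa$.
2. We give a sampler that matches this bound on every closed manifold, with no dependence on curvature, injectivity radius or diameter.
3. We give a kinetic Langevin sampler on general manifolds that beats the bound when the Ricci curvature is not too negative.

The target is $\pi\propto e^{-U}\,\mathrm{dvol}$. Both samplers simulate a diffusion $Z_t$ that is driven by a path $W$ in $\mathbb R^d$, where

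$$\mathrm dW_t=F(Z_t)\,\mathrm dt+\mathrm dB_t .\tag{1}$$

Here $B$ is Brownian motion and the force $F$ is a multiple of $-\nabla U$, read in a parallel frame. The map from $W$ to $Z$ does not involve $U$. The algorithm is:

> **Algorithm 1: Corrected Langevin sampler on manifolds**
>
> **Parameters:** step size $h$, depth $J$, number of steps $R$.
>
> **Initialization:** $x_0$, with a uniformly random frame and, in the kinetic case, a standard Gaussian velocity.
>
> **For** each of $R$ steps, repeat until acceptance:
> 1. Propose a path of duration $h$ from (1), with $F$ frozen at its initial value.
> 2. Draw $p\sim\mathrm{Poisson}(2)$ independent copies $\hat w_1,\dots,\hat w_p$ of the estimator in Sec. 4.1.
> 3. With probability $\prod_{i\le p}(1+\hat w_i)/2$, accept and move to the end of the path.
>
> **Return** the final position.

**Theorem 1 (Complexity of sampling on manifolds; informal version).** *For total variation accuracy $\varepsilon\le c/(\kappa d)$ from a warm start, the worst-case number of gradient queries over closed $d$-dimensional manifolds is $\kappa\sqrt d$, up to a power of $\log(1/\varepsilon)$. See Thms. 6 and 12. With function values and constant accuracy it is still $\widetilde\Omega(\kappa d^{1/6})$. See Thm. 13.*

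**Theorem 2 (Benefit of momentum; informal version).** *If $\mathrm{Ric}+\nabla^2U\succeq-\rho$, then $\widetilde O\big(\kappa^{2/3}(1+\rho/\alpha)^{1/3}d^{1/3}\big)$ gradient queries suffice. See Thm. 7.*

## 2 Preliminaries

Throughout, $c$ and $C$ denote positive universal constants.

### 2.1 Trivialization by parallel frames

**Assumption 1 (Geometry).** $M$ is a smooth, connected, compact Riemannian manifold of dimension $d$, without boundary.

A **frame** at $x$ is an isometry $u:\mathbb R^d\to T_xM$, and $\mathsf O(M)$ is the bundle of frames (Hsu, 2002). The **horizontal vector field** $H_i$ moves $x$ along the geodesic with velocity $ue_i$ and transports $u$ in parallel. These fields preserve the natural volume on $\mathsf O(M)$.

The trivialized gradient $G(u)=u^{-1}\nabla U(x)$ satisfies

$$G_i=H_iU,\qquad H_jG_i=\nabla^2U(ue_j,ue_i).\tag{2}$$

It plays the role of the left-trivialized gradient on a Lie group.

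### 2.2 Assumptions on the potential

**Assumption 2 ($L$-smoothness).** $U$ is smooth and $\|\nabla^2U\|_{\rm op}\le L$.

**Assumption 3 (Poincaré inequality).** For all smooth $f$, $\ \alpha\operatorname{Var}_\pi f\le\int|\nabla f|^2\,\mathrm d\pi$.

We take $\kappa=L/\alpha\ge1$. Multiplying the metric by a constant rescales $L$ and $\alpha$ by the same factor, so only $\kappa$ matters. The next assumption is used only for the kinetic sampler.

**Assumption 4 (Curvature).** $\mathrm{Ric}+\nabla^2U\succeq-\rho$ for a known $\rho\ge0$.

### 2.3 The query model

An algorithm knows $M$, $L$ and $\alpha$. It receives a point $x_0\sim\mu_0$, but is not told $\mu_0$. It queries $\nabla U$ adaptively at points of its choice. Computation that does not involve $U$ is free, including the simulation of Brownian motion on $M$.

The algorithm is an **$\varepsilon$-sampler on $M$** if its output is within $\varepsilon$ of $\pi$ in total variation whenever $U$ satisfies Assumptions 2 and 3 and $\chi^2(\mu_0\|\pi)\le2$. Its **cost** is the supremum, over these inputs, of the expected number of queries.

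## 3 The sampling dynamics in continuous time

The **overdamped dynamics** has state $Z=u$. It is given by (1) with

$$\mathrm du=\sqrt2\sum_iH_i(u)\circ\mathrm dW^i,\qquad F=-G/\sqrt2.\tag{3}$$

The **kinetic dynamics** has state $Z=(u,v)$ with $v\in\mathbb R^d$. It is given by (1) with

$$\mathrm du=\sum_iv_iH_i(u)\,\mathrm dt,\qquad \mathrm dv=-\gamma v\,\mathrm dt+\sqrt{2\gamma}\,\mathrm dW,\qquad F=-G/\sqrt{2\gamma}.\tag{4}$$

We lift a law on $M$ by adding a uniform frame and, for (4), an independent $v\sim\mathcal N(0,I)$. Lifting preserves $\chi^2$ divergences, and the lift $\Pi$ of $\pi$ is stationary.

The following convergence rates are known in substance; see Sec. B.2.

**Lemma 3 (Convergence of the dynamics).** *Start from the lift of $\mu_0$, and let $\mu_t$ be the law of the position. For (3), $\chi^2(\mu_t\|\pi)\le e^{-2\alpha t}\chi^2(\mu_0\|\pi)$. For (4), under Assumption 4 and with $\gamma=\sqrt{\alpha+\rho}$,*

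$$\chi^2(\mu_t\|\pi)\le\tfrac97\,e^{-\alpha t/(9\gamma)}\,\chi^2(\mu_0\|\pi).$$

Discretization analyses on manifolds usually compare two nearby trajectories, and this is where curvature enters. We only need to know how fast $F_t:=F(Z_t)$ varies along a single trajectory.

**Lemma 4 (Regularity of the force).** *In stationarity, for $0<t-s\le h$ and $\ell\ge0$,*

$$\mathbb P\big(|F_t-F_s|>A\sqrt{(t-s)\ell}\,\big)\le4e^{-\ell},\tag{5}$$

*where $A=L\sqrt{2d}$ for (3), and $A=L\sqrt{2dh/\gamma}$ for (4).*

For (3), Itô's formula produces a drift that contains third derivatives of $U$. Time reversal cancels that drift, so (5) involves neither third derivatives nor curvature.

## 4 The sampling algorithm in discrete time

### 4.1 A dyadic estimator of the likelihood ratio

Consider one step, on the time interval $[0,h]$, and put $h_j=2^{-j}h$. For $1\le j\le J$ and odd $k<2^j$, let $I_{j,k}=[kh_j,(k+1)h_j)$. Define

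$$\Delta_{j,k}=F_{kh_j}-F_{(k-1)h_j}$$

if this vector has norm at most $A\sqrt{2Jh_j}$, and $\Delta_{j,k}=0$ otherwise. We call the second case a **truncation**. Set

$$\beta^{(j)}_t=\sum_{i\le j}\ \sum_{k\text{ odd}}\Delta_{i,k}\mathbf 1_{I_{i,k}}(t),\qquad \widetilde F_t=F_0+\beta^{(J)}_t .$$

If there is no truncation, $\widetilde F_t$ is the force at the last multiple of $h_J$ before $t$.

Write $W(I)$ for the increment of $W$ over $I$. By Girsanov's theorem, the log-likelihood ratio of the drift $\widetilde F$ against the frozen drift $F_0$ is $w=\sum_{j,k}w_{j,k}$, where

$$w_{j,k}=\Big\langle\Delta_{j,k},\ W(I_{j,k})-h_j\big(F_0+\beta^{(j-1)}_{kh_j}+\tfrac12\Delta_{j,k}\big)\Big\rangle.\tag{6}$$

Choose $j$ uniformly in $\{1,\dots,J\}$, and then an odd $k<2^j$ uniformly. The estimator $\hat w$ is $J2^{j-1}w_{j,k}$, clipped to $[-1,1]$. It costs at most $2J$ queries, although the scheme it simulates has $2^J$ substeps.

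### 4.2 Global error

**Lemma 5 (Simulation error).** *Suppose (5) holds, $Ah\le1/(4J^2)$, and $\chi^2(\mu_0\|\pi)\le\chi$. Then Algorithm 1 makes $O(RJ)$ queries in expectation. Its output is within $11R\sqrt{1+\chi}\;2^{-J/4}$ of $\mu_{Rh}$ in total variation.*

**Theorem 6 (Curvature-free upper bound).** *Let Assumptions 1–3 hold, $\chi^2(\mu_0\|\pi)\le\chi$ and $\varepsilon\le1/2$. Algorithm 1 applied to (3), with suitable parameters, reaches total variation error $\varepsilon$ with*

$$O\big(\kappa\sqrt d\,\Lambda^4\big)$$

*expected gradient queries, where $\Lambda=\log\big(\kappa d(1+\chi)/\varepsilon\big)$.*

**Theorem 7 (Kinetic upper bound).** *If Assumption 4 also holds, Algorithm 1 applied to (4) reaches the same error with*

$$O\big(\kappa^{2/3}(1+\rho/\alpha)^{1/3}d^{1/3}\,\Lambda^{10/3}\big)$$

*expected gradient queries, where now $\Lambda=\log\big(\kappa d(1+\rho/\alpha)(1+\chi)/\varepsilon\big)$.*

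**Remark 8 (Lie groups).** On a compact Lie group with a left-invariant metric, (4) projects to the dynamics of Kong and Tao (2024). For a bi-invariant metric $\mathrm{Ric}\succeq0$, so we may take $\rho=L$, and the cost is $\widetilde O(\kappa d^{1/3})$.

No separate isoperimetric or warm-start hypothesis is needed for convergence. Starting from Haar measure, $1+\chi^2\le e^{\operatorname{osc}U}$, and the spectral gap is at least $e^{-\operatorname{osc}U}$ times that of the group. The dependence on $1/\varepsilon$ is then polylogarithmic rather than polynomial. Their algorithm is fully explicit, whereas ours treats the $U$-independent motion as a primitive.

## 5 Lower bounds

### 5.1 Design of the hard family

The potential hides $K$ **blocks** of $N=n^2$ signs, where $n$ is comparable to $d$. A point of the manifold stores $KN$ bits, mostly in its location within a complicated topology. Its tangent space sees only $n$ of them.

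**Proposition 9 (Hard family).** *Let $n\ge2$, $K\ge2$, $d\ge2n+2$ and $0<\sigma\le1/n$. There are a closed connected $d$-dimensional Riemannian manifold $M$ and a smooth map $z:M\to[-1,1]^{K\times N}$ with the following properties. Write*

$$U_a=-\sigma\langle a,z\rangle,\qquad \pi_a\propto e^{-U_a}\mathrm{dvol},\qquad a\in\{\pm1\}^{K\times N}.$$

1. *Each $x$ has a set $S(x)$ of at most $n$ indices, all in one block, such that for $i\notin S(x)$ the function $z_i$ is constant near $x$ and equal to $\pm1$.*
2. *Under the normalized volume, the law of $z$ is invariant under sign changes of its coordinates, and almost surely no coordinate vanishes.*
3. *$\|\nabla^2U_a\|_{\rm op}\le C\sigma$ for every $a$.*
4. *Every $\pi_a$ has spectral gap at least $1/(CKn)$.*

The construction is in Sec. E. There are $n$ reading heads, each moving on the edges of an $n$-dimensional hypercube. A further coordinate acts as a switch. It gradually parks all heads at vertices, after which they can move to another block. Switching takes time of order $n$, and so does refreshing one block. All blocks are therefore refreshed in time of order $Kn$.

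### 5.2 Design of the test

The source of $\sqrt d$ is the following. Take $\sigma\approx\kappa/(Kn)$ and $y=\operatorname{sign}z$. Under the target, each block statistic $n^{-1}\sum_{i\in b}a_iy_i$ has mean about $\kappa/K$ and variance about $1$.

An algorithm with $Q\ll K$ queries learns about only $Q$ blocks. To obtain the right average, it must shift these blocks by about $\kappa/Q$. This adds $(\kappa/Q)^2$ to their second moments. The algorithm could try to compensate by reducing their variances. But a query uncovers only a fraction $1/n$ of a block, and the variance from the other signs is beyond its control. Hence $(\kappa/Q)^2\lesssim1/n$, that is, $Q\gtrsim\kappa\sqrt n$.

A single bounded test captures both moments. From now on assume

$$n\ge8,\qquad \sigma\le n^{-3/2}/10,\tag{7}$$

and set

$$\phi=n^{-1/2},\qquad \vartheta=N\arctan\big(\tanh\sigma\,\tan\tfrac1n\big),\qquad c_n=\cos^N\tfrac1n,\qquad \Gamma=\frac{\vartheta\phi}{128}.$$

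Elementary estimates give

$$\tfrac12\le c_n\le1,\qquad \tfrac12n\sigma\le\vartheta\le2n\sigma\le\tfrac12\phi,\qquad \sigma^2\le\tfrac12\Gamma.\tag{8}$$

The test for block $b$, and its threshold, are

$$X_b=\cos\Big(\frac1n\sum_{i\in b}a_iy_i-\phi\Big),\qquad X_*=c_n\cos\big(\phi-\tfrac78\vartheta\big).$$

We use the convention $\operatorname{sign}0=1$.

**Lemma 10 (The target passes the test).** *Let $x\sim\pi_a$ and $y=\operatorname{sign}z(x)$. Given $(|z_i(x)|)_i$, the $X_b$ are independent, and each has mean at least $X_*$.*

A **reader** is a randomized adaptive procedure that uncovers sets of coordinates of $a$ and then outputs a sign vector $y$. Each set must have at most $n$ elements and lie in one block. By Property 1, a reader can answer a gradient query at $x$ by uncovering $S(x)$.

**Lemma 11 (A reader fails the test).** *Let $a\in\{\pm1\}^{m\times N}$ have independent coordinates with means $\bar a_i$, where $|\bar a_i|\le\tanh\sigma$. Let $\mathcal F$ be the history of a reader that uncovers $Q$ sets, and put*

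$$\vartheta_b=\sum_{i\in b}\arctan\big(y_i\bar a_i\tan\tfrac1n\big).$$

*Given $\mathcal F$, the $X_b$ are independent. On the event $\sum_b\vartheta_b\le\frac34m\vartheta$,*

$$\sum_b\mathbb E[X_b\mid\mathcal F]\le m\big(X_*-\tfrac32\Gamma\big)+2Q/n .$$

### 5.3 Query lower bounds

**Theorem 12 (Matching lower bound).** *For every $d\ge18$ and $\kappa\ge1$, there is a closed connected $d$-dimensional manifold on which every $\varepsilon$-sampler with $\varepsilon\le c/(\kappa d)$ has cost at least $c\kappa\sqrt d$. This holds even if $\mu_0$ is known to be the normalized volume.*

**Theorem 13 (Constant accuracy and function values).** *Let $\kappa\ge1$ and $d\ge C\log(2\kappa d)$. There is a closed connected $d$-dimensional manifold on which every $\frac1{100}$-sampler has cost at least*

$$c\,\kappa\,\big(d/\log(\kappa d)\big)^{1/6},$$

*even if each query returns both $U$ and $\nabla U$. For gradient queries alone, there is such a manifold with lower bound $c\kappa d^{1/5}$.*

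**Remark 14 (What remains open).** Our bounds match for gradient queries at inverse-polynomial accuracy. At constant accuracy, or with function values, the optimal exponent of $d$ lies in $[1/6,1/2]$, and we do not determine it. We prove only a Poincaré inequality for the hard targets, so a log-Sobolev assumption might lower the complexity. By Thm. 7, the manifolds of Thm. 12 necessarily have Ricci curvature far below $-L$ somewhere when $d$ is large. We do not know the optimal exponent when $\mathrm{Ric}\succeq-L$.

## Appendix A. Notation and map

| Notation | Location | Meaning |
|---|---|---|
| $u,\ H_i,\ G$ | Sec. 2.1 | frame, horizontal fields, trivialized gradient |
| $F,\ A$ | Sec. 3 | force and its modulus of continuity |
| $h,\ J,\ R$ | Algorithm 1 | step size, depth, number of steps |
| $K,\ N=n^2$ | Sec. 5.1 | number and size of blocks |
| $a,\ z,\ y$ | Sec. 5.1–5.2 | hidden signs, stored values, stored bits |
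| $X_b,\ X_*,\ \Gamma$ | Sec. 5.2 | test, threshold, margin |

Lemmas 3–5 give Thms. 6 and 7. Lemma 15 gives Prop. 9, which together with Lemmas 10 and 11 gives Thms. 12 and 13. The two chains are independent.

## Appendix B. More discussion of related work

### B.1 Complexity in Euclidean space

Chen et al. (2026c) sample with $\widetilde O(\kappa d^{1/5})$ gradient queries under a log-Sobolev inequality. Under a Poincaré inequality and from a warm start, the proximal sampler reduces sampling to $\widetilde O(\kappa)$ well-conditioned log-concave problems (Chen et al., 2022). The bound $\widetilde O(\kappa d^{1/5})$ therefore also holds for the Euclidean version of our problem. Thm. 12 thus separates general manifolds from $\mathbb R^d$, with the same oracle and accuracy.

Known Euclidean lower bounds include $\Omega(\log d)$ for well-conditioned Gaussians (Chewi et al., 2024). Zhou and Suzuki (2026) prove $\exp(\Omega(\log^{1/3}d))$ for well-conditioned log-concave targets, and $\Omega(\kappa)$ under a log-Sobolev inequality. Like them, we compare the target and the output on a test that depends on the hidden instance. Our construction and our test are different.

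### B.2 Curved spaces and the tools we use

That curvature can obstruct fast algorithms is known in optimization (Hamilton and Moitra, 2021; Criscitiello and Boumal, 2022). Realizing graph spectra by Riemannian metrics goes back to Colin de Verdière (1986).

The acceptance rule in Algorithm 1 is the first-order rejection sampler of Chen et al. (2026a). Its use on path space is due to Chen et al. (2026b), following Beskos and Roberts (2005). For $\rho=0$, Thm. 7 recovers on manifolds the Euclidean rate of Chen et al. (2026b). Randomizing over levels is in the spirit of Rhee and Glynn (2015). The time reversal in Lemma 4 is the decomposition of Lyons and Zheng (1988).

The kinetic rate in Lemma 3 is due to Cao et al. (2023) in $\mathbb R^d$. For manifolds, see Eberle and Lörler (2024) and Ye et al. (2026). The short proof below follows Dolbeault et al. (2015) and Fan et al. (2026).

## Appendix C. Proofs for Sec. 3

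**Proof of Lemma 3.** The position in (3) has generator $\mathcal L=\Delta-\nabla U\cdot\nabla$, so the first claim is the usual consequence of Assumption 3.

For (4), the pair $(x,uv)$ is a Markov process on $TM$ with generator $\mathcal T+\gamma\mathcal S$. Here $\mathcal T$ is the antisymmetric Liouville operator and $\mathcal S$ is the Ornstein–Uhlenbeck operator in the velocity. Let $1+f$ be the density relative to equilibrium, so that $\partial_tf=-\mathcal Tf+\gamma\mathcal Sf$. By approximation we may take smooth initial data.

Let $\bar f$ be the velocity average of $f$. Put $p=\|\bar f\|$ and $q=\|f-\bar f\|$, with norms in $L^2$ of equilibrium. Solve $-\mathcal L\varphi=\bar f$, and set $\mathcal C=\langle f,\mathcal T\varphi\rangle$. We use three facts.

- Since $\mathcal T\varphi=\langle v,\nabla\varphi\rangle$, we have $\mathcal S\mathcal T\varphi=-\mathcal T\varphi$. Also $\|\nabla\varphi\|\le p/\sqrt\alpha$, so $|\mathcal C|\le pq/\sqrt\alpha$.
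- The function $\mathcal T^2\varphi=\nabla^2\varphi(v,v)-\nabla U\cdot\nabla\varphi$ has velocity average $-\bar f$. By Bochner's formula, the remainder has squared norm $2\|\nabla^2\varphi\|^2\le2(p^2+\rho\|\nabla\varphi\|^2)\le2\gamma^2p^2/\alpha$.
- We have $\|\nabla\dot\varphi\|^2=\langle f,\mathcal T\dot\varphi\rangle\le q\|\nabla\dot\varphi\|$, so $\langle f,\mathcal T\dot\varphi\rangle\le q^2$.

Therefore

$$\dot{\mathcal C}\le-p^2+(1+\sqrt2)\frac{\gamma}{\sqrt\alpha}\,pq+q^2\le-\frac{p^2}2+\frac{4\gamma^2}{\alpha}q^2 .$$

Also $\frac{\mathrm d}{\mathrm dt}\|f\|^2\le-2\gamma q^2$. The quantity $\mathcal H=\|f\|^2+\frac{\alpha}{4\gamma}\mathcal C$ lies between $\frac78\|f\|^2$ and $\frac98\|f\|^2$. It satisfies $\dot{\mathcal H}\le-\frac{\alpha}{8\gamma}\|f\|^2\le-\frac{\alpha}{9\gamma}\mathcal H$, which proves the claim. ∎

**Proof of Lemma 4.** The generator of (3) is $\mathcal A=\sum_i(H_i^2-G_iH_i)$. It is symmetric in $L^2(\Pi)$, because $H_i$ preserves volume and $G_i=H_iU$. The stationary process on the compact space $\mathsf O(M)$ is therefore reversible.

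Apply Itô's formula on $[s,t]$ to the path and to its time reversal:

$$G(u_t)-G(u_s)=Y+\int_s^t\mathcal AG(u_r)\,\mathrm dr,\qquad G(u_s)-G(u_t)=\widehat Y+\int_s^t\mathcal AG(u_r)\,\mathrm dr .$$

Here $Y$ and $\widehat Y$ have the same law, and $G(u_t)-G(u_s)=(Y-\widehat Y)/2$.

By (2), $Y$ is the terminal value of a continuous martingale whose bracket has trace at most $V=2L^2d(t-s)$. The Hessian of $y\mapsto\cosh(\lambda|y|)$ is at most $\lambda^2\cosh(\lambda|y|)I$. Hence $\mathbb E\cosh(\lambda|Y|)\le e^{\lambda^2V/2}$, and $\mathbb P(|Y|>\xi)\le2e^{-\xi^2/(2V)}$. A union bound over $Y$ and $\widehat Y$ gives (5).

For (4), Eq. (2) gives $|G(u_t)-G(u_s)|\le L(t-s)\bar v$, where $\bar v$ is the average of $|v_r|$ over $[s,t]$. By Jensen's inequality,

$$\mathbb Ee^{\bar v^2/(4d)}\le\big(1-\tfrac1{2d}\big)^{-d/2}\le\sqrt2 .$$

So $\mathbb P(\bar v>2\sqrt{d\ell})\le\sqrt2\,e^{-\ell}$, and (5) follows from $t-s\le h$. ∎

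## Appendix D. Proofs for Sec. 4

**Proof of Lemma 5.**

*Accuracy of one step.* Fix any starting state. Let $\mathbb Q$ and $\widetilde{\mathbb P}$ be the path laws on $[0,h]$ with drifts $F_0$ and $\widetilde F$. Then $\mathrm d\widetilde{\mathbb P}/\mathrm d\mathbb Q=e^w$.

We have $|\Delta_{j,k}|\le A\sqrt{2Jh_j}\le A\sqrt{Jh}$. Summing a geometric series, every $\beta^{(j)}_t$, and every $\beta^{(j-1)}_{kh_j}+\frac12\Delta_{j,k}$, has norm at most $4A\sqrt{Jh}$. Under either law, with $B$ the corresponding Brownian motion, (6) gives

$$|w_{j,k}|\le|\langle\Delta_{j,k},B(I_{j,k})\rangle|+8A^2Jh\,h_j .$$

The vector $\Delta_{j,k}$ is determined at the left end of $I_{j,k}$. So the first term is at most $2\sqrt{Jh_j}\,|\Delta_{j,k}|\le3AJh_j$, except with probability $2e^{-2J}$. In that case,

$$J2^{j-1}|w_{j,k}|\le\tfrac12J^2\big(3Ah+8(Ah)^2\big)\le1 .$$

There are fewer than $2^J$ pairs $(j,k)$. Hence the event $E$ that no pair needs clipping has probability at least $1-2e^{-J}$ under both laws.

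Let $\bar w\in[-1,1]$ be the mean of $\hat w$ given the path. It equals $w$ on $E$. Averaging over the Poisson variable, a proposal is accepted with probability $e^{\bar w-1}\ge e^{-2}$. Each step therefore costs $O(J)$ queries in expectation, and the accepted law is proportional to $e^{\bar w}\mathbb Q$.

This measure agrees with $\widetilde{\mathbb P}$ on $E$ and gives $E^c$ mass at most $2e^{1-J}$. So the accepted law is within $8e^{-J}$ of $\widetilde{\mathbb P}$ in total variation.

*Comparison with the diffusion.* Concatenate the drifts $\widetilde F$ over $R$ steps. Consider the event

$$E'=\Big\{\int_0^{Rh}|F_t-\widetilde F_t|^2\,\mathrm dt\ge2^{-J/2}\Big\}.$$

For the stationary diffusion, (5) bounds the probability of any truncation by $4R2^Je^{-2J}\le4Re^{-J}$. It also gives $\mathbb E|F_t-F_s|^2\le4A^2(t-s)$. The expected integrated squared error from freezing $F$ on substeps of length $h_J$ is therefore at most $4R(Ah)^22^{-J}\le R2^{-J}$.

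By Markov's inequality, $E'$ has stationary probability at most $5R2^{-J/2}$. By Cauchy–Schwarz, its probability for the diffusion started from $\mu_0$ is at most $\sqrt{5R(1+\chi)}\,2^{-J/4}$.

Now use the drift $F$ until the integral in $E'$ reaches $2^{-J/2}$, and $\widetilde F$ afterwards. This hybrid process is within $\mathbb P(E')$ of the diffusion in total variation. Its KL divergence from the process with drift $\widetilde F$ is at most $2^{-J/2}/2$, by Girsanov's theorem. Pinsker's inequality bounds the total error by

$$8Re^{-J}+\sqrt{5R(1+\chi)}\,2^{-J/4}+\tfrac12\,2^{-J/4}\le11R\sqrt{1+\chi}\,2^{-J/4}.\qquad∎$$

**Proof of Thms. 6 and 7.** Take $J=\lceil C'\Lambda\rceil$ for a large constant $C'$. Choose $h$ so that $Ah=1/(4J^2)$, and put $R=\lceil T/h\rceil$. The two cases are as follows.

| Dynamics | $T$ | $h$ | $R$ |
|---|---|---|---|
| (3) | $C\Lambda/\alpha$ | $(4J^2L\sqrt{2d})^{-1}$ | $O(\kappa\sqrt d\,J^2\Lambda)$ |
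| (4) | $C\gamma\Lambda/\alpha$ | $(\gamma/(32L^2dJ^4))^{1/3}$ | $O\big(\kappa^{2/3}(1+\rho/\alpha)^{1/3}d^{1/3}J^{4/3}\Lambda\big)$ |

By Lemma 3, $\mu_{Rh}$ is within $\varepsilon/2$ of $\pi$. For $C'$ large, the error in Lemma 5 is at most $\varepsilon/2$. The cost is $O(RJ)$. ∎

## Appendix E. Proof of Prop. 9

We first construct a manifold $M_0$ with a metric $g$, a smooth positive probability measure $\nu$, and a smooth positive semidefinite form $\Xi$ on covectors. We prove a Poincaré inequality for functions annihilated by $\Xi$. We then make all other functions expensive, and turn $\nu$ into a Riemannian volume.

### E.1 Construction

**A head.** Start from the hypercube graph on $\{\pm1\}^n$. Replace each vertex $v$ by a sphere $\Sigma_v$ with $n$ holes. Replace each edge by a cylinder $[-1,1]\times S^1$ with coordinates $(t,\theta)$. For an edge in direction $i$, attach the end $t=\pm1$ to the endpoint with $v_i=\pm1$. This gives a closed surface $\Sigma$. Choose a smooth metric equal to $\mathrm dt^2+\mathrm d\theta^2$ on the cylinders.

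Fix a smooth odd function $\psi:[-1,1]\to[-1,1]$ that is positive on $(0,1]$ and equal to $1$ on $[\frac12,1]$. Define $\zeta:\Sigma\to[-1,1]^n$ by $\zeta=v$ on $\Sigma_v$. On a cylinder in direction $i$, let $\zeta_i=\psi(t)$ and keep the other coordinates constant.

Choose two smooth probability measures on $\Sigma$:

- $\lambda_0$ is supported inside the $\Sigma_v$, and gives each of them mass $2^{-n}$.
- $\lambda_1$ is positive, has the same constant density on all cylinders, and gives each $\Sigma_v$ mass $2^{-n-1}$.

For $0<q\le\frac12$, the measure $\nu_q=(1-2q)\lambda_0+2q\lambda_1$ is positive and gives the cylinders total mass $q$.

Choose a smooth form $\Xi_\Sigma\succeq0$ that equals $\partial_\theta\otimes\partial_\theta$ on the cylinders and is positive definite in the interior of each $\Sigma_v$.

**A sheet.** Let $P=(\mathbb R/\mathbb Z)\times\Sigma^n$, with coordinates $(s,x_1,\dots,x_n)$. Give it the product metric, using $n\,\mathrm ds^2$ on the circle, and the sum of the $n$ forms $\Xi_\Sigma$.

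Fix open arcs $I_0,I_1$ of length $\frac14$, at distance $\frac14$ from each other. Choose a smooth function $q(s)\in[\frac1{2n},\frac12]$ with

$$q=\tfrac1{2n}\text{ on }I_0,\qquad q=\tfrac12\text{ on }I_1,\qquad |(\sqrt q)'|\le C .$$

Give $P$ the measure $\mathrm ds\,\nu_{q(s)}^{\otimes n}$. For $(v_1,\dots,v_n)\in\{\pm1\}^N$, the corresponding **port** is the connected open set $I_0\times\prod_j\operatorname{int}\Sigma_{v_j}$.

**Gluing.** Take one copy of $P$ for each block $b$ and each assignment $y_{-b}$ of signs to the other blocks. Give all copies equal mass. On this copy, define

$$z_{-b}=y_{-b},\qquad z_b=(\zeta(x_1),\dots,\zeta(x_n)).$$

For every $y\in\{\pm1\}^{K\times N}$ there are $K$ ports on which $z=y$, one for each block. Join them by $K-1$ connected sums performed inside the ports. This produces a connected open set $D_y$, on which we put $z=y$. The resulting manifold $M_0$ is closed and connected, and has dimension $2n+1$.

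Choose smooth $g,\nu,\Xi$ on $M_0$ that agree with the data of the sheets outside $\bigcup_yD_y$. Require that $\nu(D_y)$ equal the total mass of its $K$ ports, and that $\Xi$ be positive definite on $D_y$. A partition of unity handles the necks. Positivity of $\Xi$ is obtained by adding $g^{-1}$ times a smooth nonnegative function that is positive exactly on $\bigcup_yD_y$.

Let $S(x)$ be the set of indices $i$ whose head is on a cylinder in the corresponding direction with $|t|\le\frac12$. Property 1 holds on $M_0$, and Property 2 holds under $\nu$.

### E.2 The Poincaré inequality

**Lemma 15.** *Let $\nu_a\propto e^{-U_a}\nu$. If $f\in H^1(M_0)$ and $\Xi(\mathrm df,\mathrm df)=0$ almost everywhere, then*

$$\operatorname{Var}_{\nu_a}f\le CKn\int|\mathrm df|_g^2\,\mathrm d\nu_a .$$

**Proof.** The function $f$ equals a constant $f_0(y)$ on each $D_y$. Undo the connected sums and use this constant on the ports. This changes neither side of the inequality.

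As a function of each head, $f$ is constant on each $\Sigma_v$ and independent of $\theta$. It is thus an $H^1$ function on the metric hypercube graph, and

$$|\mathrm df|^2=n^{-1}(\partial_sf)^2+\sum_j(\partial_{t_j}f)^2 .$$

With $y=\operatorname{sign}z$, we have $|U_a+\sigma\langle a,y\rangle|\le n\sigma\le1$. At the price of a factor $e^2$, we may replace $\nu_a$ by the probability measure proportional to $e^{\sigma\langle a,y\rangle}\nu$. This measure has the following description.

- The bits $y_i$, the active block $b$ and the coordinate $s$ are independent, and $b$ and $s$ are uniform.
- Given these, the heads are independent. Each sits at the vertex prescribed by $y$ with probability $1-q(s)$. Otherwise it is uniform on the $n$ half-edges at that vertex, each of length one.

*Step 1: fixed bits and fixed $s$.* For a function $\varphi$ of one head with vertex $v$, Cauchy–Schwarz on each half-edge gives

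$$\mathbb E(\varphi-\varphi(v))^2\le\mathbb E(\varphi')^2,\tag{9}$$

whatever the value of $q$. By tensorization, $\operatorname{Var}(f\mid y,b,s)\le\mathbb E[|\mathrm df|^2\mid y,b,s]$.

*Step 2: fixed bits.* Condition on $(y,b)$ and let $\bar f(s)=\mathbb E[f\mid s]$. If $k$ heads are on edges, the $s$-derivative of the conditional log-density is $(k-nq)q'/(q(1-q))$. It has mean zero and variance $n(q')^2/(q(1-q))\le Cn$. Hence

$$\bar f'(s)^2\le2\,\mathbb E[(\partial_sf)^2\mid s]+Cn\operatorname{Var}(f\mid s)\le Cn\,\mathbb E[|\mathrm df|^2\mid s].$$

The Poincaré inequality on the circle and Step 1 give $\operatorname{Var}(f\mid y,b)\le Cn\,\mathbb E[|\mathrm df|^2\mid y,b]$.

The port has conditional probability $\frac14(1-\frac1{2n})^n\ge\frac18$, and $f=f_0(y)$ there. Consequently

$$\mathbb E[(f-f_0(y))^2\mid y,b]\le Cn\,\mathbb E[|\mathrm df|^2\mid y,b].\tag{10}$$

*Step 3: one block.* Condition only on $b$, $y_{-b}$ and $s\in I_1$. The heads are still independent. The vertex $v$ of one head has a product law $p$, under which neighboring vertices have probability ratio at most $e^{2\sigma}$.

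The Efron–Stein inequality bounds $\operatorname{Var}_p\varphi(v)$ by $\frac14\sum_i\mathbb E(\varphi(v)-\varphi(v^i))^2$, where $v^i$ is the neighbor in direction $i$. Each squared difference is at most twice the integral of $(\varphi')^2$ over the edge. Since $q=\frac12$, the density on that edge is at least $p(v)e^{-2\sigma}/(2n)$.

Together with (9), this gives $\operatorname{Var}\varphi\le Cn\,\mathbb E(\varphi')^2$ for one head. By tensorization,

$$\operatorname{Var}(f\mid b,y_{-b},s)\le Cn\,\mathbb E[|\mathrm df|^2\mid b,y_{-b},s]\qquad(s\in I_1).$$

Now $\operatorname{Var}(f_0\mid y_{-b})$ is at most twice this variance plus twice the conditional mean of $(f-f_0)^2$. Average over $y_{-b}$ and over $s\in I_1$, and use (10). We obtain

$$\mathbb E\operatorname{Var}(f_0\mid y_{-b})\le Cn\,\mathbb E[|\mathrm df|^2\mid b].$$

*Step 4: all blocks.* The blocks of $y$ are independent. Summing over $b$ and applying Efron–Stein gives $\operatorname{Var}f_0\le CKn\,\mathbb E|\mathrm df|^2$. Combining this with (10) proves the lemma. ∎

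### E.3 The final metric

For $\tau>0$, put $g_\tau=(g^{-1}+\tau\Xi)^{-1}$. Let $\alpha_\tau$ be the spectral gap of the form $\int|\mathrm df|^2_{g_\tau}\mathrm d\nu_a$. It is nondecreasing in $\tau$.

Suppose $\alpha_\tau$ has a finite limit $\alpha_\infty$. Its eigenfunctions, normalized to mean zero and variance one, are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. By lower semicontinuity, the limit has variance one, is annihilated by $\Xi$, and has $g$-energy at most $\alpha_\infty$. Lemma 15 gives $\alpha_\infty\ge1/(CKn)$.

There are finitely many $a$. We can therefore fix $\tau$ so that $\alpha_\tau\ge1/(2CKn)$ for all of them.

Let $\omega=\mathrm d\nu/\mathrm{dvol}_{g_\tau}$ and $k=d-2n-1\ge1$. With $g_{\rm flat}$ the flat metric on the torus $\mathbb T^k$, define

$$M=M_0\times\mathbb T^k,\qquad g_M=g_\tau+\eta^2\omega^{2/k}g_{\rm flat},$$

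and let $z$ be constant on the torus fibers. The normalized volume is $\nu$ times the uniform measure, so Properties 1 and 2 carry over.

Decompose a variance into the mean variance on the fibers and the variance of the fiber average. The fibers have Poincaré constant $O(\eta^2\max\omega^{2/k})$. The fiber average has no more $g_\tau$-energy than the original function. For small $\eta$, this proves Property 4.

It remains to prove Property 3. At a given point, let $\mathcal J$ be the set of heads on cylinders with $|t_j|\le\frac12$. If $\mathcal J$ is empty, $U_a$ is locally constant.

Otherwise, a neighborhood of the point avoids all the $D_y$. There $g_\tau$ is $\sum_{j\in\mathcal J}\mathrm dt_j^2$ plus a metric in the other coordinates. Neither that metric nor $\omega$ depends on $(t_j)_{j\in\mathcal J}$. So $M$ is locally a Riemannian product with a Euclidean factor $\mathbb R^{\mathcal J}$, and

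$$U_a=\mathrm{const}+\sigma\sum_{j\in\mathcal J}\pm\psi(t_j).$$

Its Hessian is diagonal, with norm at most $\sigma\|\psi''\|_\infty$. ∎

## Appendix F. Proofs of the lower bounds

### F.1 Proof of Lemmas 10 and 11

For independent signs $\xi_i$ with means $m_i$,

$$\mathbb E\exp\Big(\frac{\mathrm i}n\sum_i\xi_i\Big)=\prod_i\Big(\cos\tfrac1n+\mathrm i\,m_i\sin\tfrac1n\Big).\tag{11}$$

The argument of this product is $\sum_i\arctan(m_i\tan\frac1n)$.

**Proof of Lemma 10.** By Property 2, given $(|z_i|)_i$, the signs $a_iy_i$ are independent with means $\tanh(\sigma|z_i|)$. In each block, at least $N-n$ of the $|z_i|$ equal one. So (11) has modulus at least $c_n$ and argument in $[\frac78\vartheta,\vartheta]$. Since $\vartheta\le\phi/2$, the mean of $X_b$ is at least $c_n\cos(\phi-\frac78\vartheta)$. ∎

**Proof of Lemma 11.** Given $\mathcal F$, the output $y$ is fixed. The coordinates of $a$ that were not uncovered are independent and have their original laws. This gives the independence of the $X_b$.

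Suppose $Q_b$ of the uncovered sets lie in block $b$, so that $k\le nQ_b$ of its coordinates are known. Apply (11) to the other coordinates. Its modulus is at most

$$\cos^{N-k}\!\big(\tfrac1n\big)\exp\big(\tfrac12N\sigma^2\tan^2\tfrac1n\big)\le c_n+\frac{k}{2N}+\sigma^2 .$$

If $Q_b=0$, its argument is $\vartheta_b$. Note that $|\vartheta_b|\le\vartheta\le\phi/2$. Hence in that case

$$\mathbb E[X_b\mid\mathcal F]\le c_n\cos(\phi-\vartheta_b)+\sigma^2 .$$

If $Q_b\ge1$, bound the mean by the modulus, and use $1-\cos(\phi-\vartheta_b)\le\frac98\phi^2=\frac9{8n}$. In both cases,

$$\mathbb E[X_b\mid\mathcal F]\le c_n\cos(\phi-\vartheta_b)+\sigma^2+2Q_b/n .$$

The function $t\mapsto\cos(\phi-t)$ is concave and increasing on $[-\vartheta,\vartheta]$. On the stated event, the average of the first terms is therefore at most

$$c_n\cos\big(\phi-\tfrac34\vartheta\big)\le X_*-\tfrac12\cdot\tfrac\vartheta8\sin\tfrac\phi2\le X_*-2\Gamma .$$

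Summing over $b$ and using $\sigma^2\le\Gamma/2$ proves the lemma. ∎

### F.2 Proof of Thm. 12

Take

$$n=\Big\lfloor\frac{d-2}2\Big\rfloor,\qquad K=\lceil\kappa\sqrt n+\kappa^2\rceil,\qquad \sigma=\frac{c_0\kappa}{Kn},$$

where $c_0\le\frac1{10}$ is a small universal constant. Then (7) holds. By Prop. 9, all the $U_a$ satisfy Assumptions 2 and 3 with common constants of ratio $\kappa$. By (8),

$$K\Gamma\ge\frac{c_0\kappa}{256\sqrt n},\qquad \Gamma\ge\frac{c}{\kappa d}.$$

Let $\mu_0$ be the normalized volume. It is a warm start, because Property 2 gives

$$1+\chi^2(\mu_0\|\pi_a)=\int e^{U_a}\mathrm d\mu_0\int e^{-U_a}\mathrm d\mu_0\le e^{\sigma^2KN}\le e^{c_0^2}\le3 .$$

Suppose a sampler has cost at most $nK\Gamma/4$. Choose $a$ uniformly at random, and let $y$ be the sign of $z$ at the output. The starting point is independent of $a$. So the sampler defines a reader with all $\bar a_i=0$, and hence all $\vartheta_b=0$.

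By Lemma 11, the output satisfies $\mathbb E\,\frac1K\sum_bX_b\le X_*-\Gamma$. By Lemma 10, the same expectation under $\pi_a$ is at least $X_*$. The statistic takes values in $[-1,1]$, so for some $a$ the total variation error is at least $\Gamma/2$.

Thus a sampler with $\varepsilon<\Gamma/2$ has cost greater than $nK\Gamma/4\ge c\kappa\sqrt d$. ∎

### F.3 Proof of Thm. 13

Let $n\ge8$ and $r$ satisfy $r(2n+2)\le d$. They will be chosen below. Put

$$K=\lceil\kappa\sqrt n\rceil,\qquad \sigma=\frac{c_0\kappa}{Kn},\qquad \bar Q=\frac{nK\Gamma}{40}.$$

Then $\Gamma\asymp1/n$ and $\bar Q\asymp\kappa\sqrt n$.

Take the product of $r$ manifolds from Prop. 9, with dimensions adding up to $d$. Use the sum of their potentials. The Hessian bound and the spectral gap bound are unchanged. There are now $m=rK$ blocks, and a gradient query uncovers at most $r$ sets.

Suppose a $\frac1{100}$-sampler has cost at most $\bar Q$. Choose $a$ uniformly, and run the sampler from $x_0\sim\pi_a$. Let $y^0$ and $y$ be the stored bits at the input and the output. Let $\delta$ be the fraction of coordinates in which they differ.

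*The sampler must change many bits.* Each value of each bit has $\pi_a$-probability at least $(1-\sigma)/2\ge0.49$. So $\pi_a$ conditioned on one bit is an admissible warm start. The sampler's guarantee for these starts gives $\mathbb P(y_i\ne y_i^0)\ge0.48$ for every $i$.

Hence $\mathbb E\delta\ge0.48$ and $\mathbb P(\delta\ge\frac14)\ge0.3$. Let $E$ be the event that $\delta\ge\frac14$ and at most $10\bar Q$ queries are made. By Markov's inequality, $\mathbb P(E)\ge0.2$.

*The sampler must pass the test.* Say that a point passes if $\sum_bX_b\ge m(X_*-\Gamma/2)$, and put $p=e^{-m\Gamma^2/8}$. By Lemma 10 and Hoeffding's inequality, a sample from $\pi_a$ fails with probability at most $p$. Therefore

$$\mathbb P(E\text{ holds and the output passes})\ge0.19-p.\tag{12}$$

*It cannot do both.* By Property 2, the normalizing constant of $\pi_a$ does not depend on $a$. Given $x_0$, the $a_i$ are thus independent with means $\bar a_i=\tanh(\sigma z_i(x_0))$.

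A term $\arctan(y_i\bar a_i\tan\frac1n)$ is at most $\vartheta/N$ when $y_i=y^0_i$, and is nonpositive otherwise. So $\delta\ge\frac14$ implies $\sum_b\vartheta_b\le\frac34m\vartheta$.

Consider any reader that uncovers at most $10r\bar Q$ sets. On $\{\delta\ge\frac14\}$, Lemma 11 bounds the conditional mean of $\sum_bX_b$ by $m(X_*-\Gamma)$. By Hoeffding's inequality, the probability that this reader has $\delta\ge\frac14$ and passes is at most $p$.

We now account for function values. Let $S$ be the set of coordinates uncovered by a query at $x$. Given these coordinates, $U_a(x)$ is determined by $\sum_{i\notin S}a_iz_i(x)$, which is an integer in $[-mN,mN]$.

Fix a list of $\lfloor10\bar Q\rfloor$ such integers. Use it in place of the true integers, and stop the sampler if the list runs out. This defines a reader. On $E$, the true run coincides with the run for one of the lists. A union bound gives

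$$\mathbb P(E\text{ holds and the output passes})\le(2mN+1)^{10\bar Q}\,p.\tag{13}$$

*Choice of parameters.* Inequalities (12) and (13) contradict each other if

$$m\Gamma^2/8\ge10\bar Q\log(2mN+1)+3 .$$

Since $m\Gamma^2\asymp r\kappa n^{-3/2}$ and $\bar Q\asymp\kappa\sqrt n$, it suffices that $r\ge Cn^2\log(\kappa d)$. Take $n=\lfloor c(d/\log(\kappa d))^{1/3}\rfloor$ and $r=\lfloor d/(2n+2)\rfloor$. The hypothesis on $d$ ensures $n\ge8$, and we get $\bar Q\ge c\kappa(d/\log(\kappa d))^{1/6}$.

Without function values, no union bound is needed, and $r\ge Cn^{3/2}$ suffices. Taking $n=\lfloor cd^{2/5}\rfloor$ gives $\bar Q\ge c\kappa d^{1/5}$. ∎
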